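# Sharp rates of measurement-induced decoherence for the Gaussian-smoothed Wigner distribution function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of a quantum state remains visible in a simultaneous measurement of position and momentum with errors $\sigma_q$ and $\sigma_p$. Put $h=\hbar/\sigma_q\sigma_p$. The Gaussian-smoothed Wigner distribution of every state lies within $O(h^2)$ of the distribution that the same apparatus records for some classical ensemble. It lies within $O(h^{4/3})$ of the distribution recorded for some mixture of Gaussian states. Both exponents are optimal, and $4/3$ remains optimal when all states with a nonnegative Wigner function are admitted. The Husimi function, like every positive distribution that is linear in the state, is limited to order $h$. For the most favorable state, the number of measurements needed to certify Wigner negativity is of order $h^{-8/3}$, and the number needed to exclude every classical ensemble is of order $h^{-4}$.

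*Keywords:* measurement; decoherence; Gaussian smoothing; Wigner distribution function; classical limit

## 1. Introduction

The Wigner function [1] describes a quantum state in phase space, but it may be negative. Gaussian smoothing with widths $\sigma_q\sigma_p\ge\hbar/2$ makes it a probability density [2]. This density is the distribution of outcomes in a simultaneous measurement of position and momentum with those errors [3,4].

Chun and Lee [5] used this fact to ask which quantum features survive a measurement. They computed contour plots for a square well, a potential step and high-harmonic radiation. They found that the distributions become simpler as the errors grow, yet retain more structure than their classical counterparts. Their comparison was qualitative, and the classical distributions in it were not smoothed.

Later work has treated arbitrary states. Kofler and Brukner [6] derived classical statistics for coarse-grained spin measurements, and Bibak et al. [7] did so for the Gaussian phase-space measurement considered here. In both, the classical ensemble is the Husimi function. Cotler and Hernández [8] compare quantum and classical motion by replacing a state with the mixture of coherent states weighted by its Husimi function. For the recorded distribution, these replacements have an error of first order in $\hbar/\sigma_q\sigma_p$. Hernández, Ranard and Riedel [9,10] use mixtures of squeezed Gaussian states to follow open systems that start in such a mixture. They find a threshold of order $\hbar^{4/3}$ for the diffusion needed to maintain classical behavior.

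In this paper we find the exact order of the smallest possible error, uniformly over all states, for four standard meanings of the word "classical". To our knowledge, neither the uniform bound of order $4/3$ nor the pointwise and Hellinger bounds of order $2$ have been given before. The bound of order $2$ uses the Fefferman–Phong inequality [11,12]. The bound of order $4/3$ comes from a construction that matches the first three moments of a state by a mixture of Gaussian states.

Section 2 defines the distributions and states the results. Section 3 proves the upper bounds. Section 4 gives one-dimensional systems that attain them. Section 5 draws the consequences for measurements, and Section 6 contains a discussion.

## 2. Smoothed Wigner functions and reference distributions

Consider $d$ degrees of freedom. We express positions in units of $\sigma_q$ and momenta in units of $\sigma_p$, so that

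$$[\hat q_j,\hat p_k]=ih\,\delta_{jk},\qquad h=\frac{\hbar}{\sigma_q\sigma_p}\le2 .$$

The Wigner function of a density operator $\rho$ is

$$W_\rho(q,p)=\frac1{(\pi h)^d}\int dx\,e^{-2ip\cdot x/h}\langle q+x|\rho|q-x\rangle .\tag{2.1}$$

For a symbol $b$ with Weyl operator $\hat b$, we write $\langle b\rangle_\rho=\operatorname{Tr}\rho\hat b$. This equals $\int bW_\rho$ when $W_\rho$ is integrable.

Let $g_s$ be the centered Gaussian density on $\mathbb R^d$ with variance $s$ in each coordinate, and let $\gamma_s=g_s\otimes g_s$. The Husimi function and the recorded distribution are the probability densities

$$Q_\rho=W_\rho*\gamma_{h/2},\qquad G_\rho=W_\rho*\gamma_1=Q_\rho*\gamma_\lambda,\qquad\lambda=1-h/2 .\tag{2.2}$$

For a classical ensemble with phase-space distribution $\mu$, the same apparatus records $\mu*\gamma_1$. We let $\mu$ range over four increasing convex classes. Coherent states are those with Wigner covariance $hI/2$.

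| Class | Members | Exponent $\alpha$ |
|---|---|---|
| $\mathcal C_{\rm coh}$ | Wigner functions of mixtures of coherent states | $1$ |
| $\mathcal C_{\rm G}$ | Wigner functions of mixtures of Gaussian states | $4/3$ |
| $\mathcal C_+$ | nonnegative Wigner functions of states | $4/3$ |
| $\mathcal C_{\rm cl}$ | all probability measures on phase space | $2$ |

We use the total variation and Hellinger distances,

$$D_{\rm TV}(F,F')=\tfrac12\int|F-F'|,\qquad D_{\rm H}(F,F')^2=\int\big(\sqrt F-\sqrt{F'}\big)^2 .$$

They satisfy

$$D_{\rm TV}^2\le D_{\rm H}^2\le2D_{\rm TV},\qquad D_{\rm H}(F,F')^2\le\int\frac{(F-F')^2}{F}.\tag{2.3}$$

Both $D_{\rm TV}$ and $D_{\rm H}^2$ are jointly convex, so smoothing does not increase them. Also $D_{\rm H}(\gamma_s,\gamma_t)\le C|s-t|$ for $s,t\ge1/2$. For either distance, put

$$D(\rho,\mathcal C)=\inf_{\mu\in\mathcal C}D(G_\rho,\mu*\gamma_1).$$

Throughout, $c$, $C$ and $h_0$ are positive constants that depend only on $d$.

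**Theorem.** *For each of the four classes, with $\alpha$ as in the table, and for all $0<h\le2$,*

$$c\,h^\alpha\le\sup_\rho D_{\rm TV}(\rho,\mathcal C)\le\sup_\rho D_{\rm H}(\rho,\mathcal C)\le C\,h^\alpha .\tag{2.4}$$

*Moreover, if $h\le h_0$, then for every state $\rho$ there is $\mu\in\mathcal C_{\rm cl}$ such that, at every point of phase space,*

$$|G_\rho-\mu*\gamma_1|\le Ch^2\,G_\rho*\gamma_{1/2}.\tag{2.5}$$

No assumption is made on the energy, extent or regularity of the state.

It is enough to prove (2.4) for small $h$. The upper bound is otherwise trivial. For the lower bound, a dilation of phase space shows that lowering $h$ amounts to additional smoothing, so $\sup_\rho D_{\rm TV}(\rho,\mathcal C)$ is nondecreasing in $h$.

## 3. A system in an arbitrary state

The upper bound for $\mathcal C_{\rm coh}$ is the familiar one. With $\mu=Q_\rho*\gamma_{h/2}$, the distance is at most $D_{\rm H}(\gamma_\lambda,\gamma_{1+h/2})\le Ch$. For the other classes we first divide the state into localized parts.

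### 3.1 Localization by a measurement

We use a Gaussian form of the standard localization by a quadratic partition of unity. For $r>0$ and $z=(x,y)$, put

$$M_z=g_r(\hat q-x)^{1/2}g_r(\hat p-y)^{1/2},\qquad P(z)=\operatorname{Tr}M_z\rho M_z^\dagger,\qquad\rho_z=\frac{M_z\rho M_z^\dagger}{P(z)} .$$

Since $\int M_z^\dagger M_z\,dz=1$, the function $P$ is a probability density. The back-action of this auxiliary measurement has variance

$$\epsilon=h^2/4r .$$

To see this, multiply an operator on both sides by $g_r(\hat q-x)^{1/2}$. Its kernel at $(q+\xi/2,q-\xi/2)$ acquires the factor $g_r(q-x)e^{-|\xi|^2/8r}$. Its symbol is therefore smoothed in $p$ with variance $\epsilon$ and multiplied by $g_r(q-x)$. The same holds with $q$ and $p$ interchanged. Hence $M_z^\dagger\hat bM_z$ has the symbol

$$(\mathcal M_zb)(u)=g_r(p-y)\int du'\,g_r(q'-x)\,b(u')\,\gamma_\epsilon(u-u'),\tag{3.1}$$

where $u=(q,p)$ and $u'=(q',p')$.

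Let $C_b^\infty$ be the space of real smooth functions that are bounded together with all their derivatives. For the bounded families $b_z\in C_b^\infty$ used below,

$$\int dz\,P(z)\langle b_z\rangle_{\rho_z}=\Big\langle\int dz\,\mathcal M_zb_z\Big\rangle_\rho .\tag{3.2}$$

When $W_\rho$ is a Schwartz function, this is Fubini's theorem. It extends to all states because both sides are continuous in the trace norm.

Three facts follow.

(a) Taking $b=1$ in (3.1) gives $P=W_\rho*(g_{r+\epsilon}\otimes g_r)$.

(b) Taking $b_z$ independent of $z$ in (3.2) shows that $\bar\rho=\int P(z)\rho_z\,dz$ has the Wigner function $W_\rho*\gamma_\epsilon$.

(c) Draw $Z$ from $P$ and then $U$ from $Q_{\rho_Z}$. Whatever the state $\rho$, the difference $V=U-Z$ has the Gaussian density $g_{r+h/2}\otimes g_{r+\epsilon+h/2}$. Indeed, for $b_z=b(\cdot-z)$ the integral $\int dz\,\mathcal M_zb_z$ is the constant $\int b\,(g_r\otimes g_{r+\epsilon})$. Apply this to $b=f*\gamma_{h/2}$ with $f$ bounded.

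### 3.2 Classical analysis

Let $\|b\|$ be the largest supremum norm among the derivatives of $b$ of order $0,\dots,N$, where $N=2d+5$. The Fefferman–Phong inequality [11], in the form given by Lerner and Morimoto [12] and rescaled by $\sqrt h$, states that

$$\hat b\ge-Ch^2\|b\|\qquad\text{for } b\in C_b^\infty,\quad b\ge0,\quad0<h\le1.\tag{3.3}$$

Applied to $\sup|b|\pm b$, it also gives $|\langle b\rangle_\rho|\le C\|b\|$.

We first give (3.3) a weight adapted to the state. Fix $r=1/10$ and let $h\le1/5$, so that $\epsilon=5h^2/2\le1/10$. Define

$$\omega_z(u)=2^d(1+\epsilon/2r)^{d/2}e^{-|u-z|^2/2r},$$

$$L(\phi)=\int dz\,P(z)\langle\phi\omega_z\rangle_{\rho_z},\qquad S(\phi)=\int dz\,P(z)\|\phi\omega_z\| .$$

Then $L$ is linear on $C_b^\infty$, and $S$ is a seminorm with $S(\phi)\le C\|\phi\|$. By (3.3), there is a constant $C_1$ such that

$$|L(\phi)|\le C_1S(\phi),\qquad L(\phi)\ge-C_1h^2S(\phi)\quad\text{if }\phi\ge0.\tag{3.4}$$

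We can evaluate $L$ from (3.2). The $x$ integral contributes $2^{-d/2}$, and the $y$ integral contributes $2^{-d/2}e^{-|p-p'|^2/4r}$. Thus

$$L(\phi)=\big\langle\phi*(g_\epsilon\otimes g_{\epsilon'})\big\rangle_\rho,\qquad\frac1{\epsilon'}=\frac1\epsilon+\frac1{2r}.\tag{3.5}$$

In particular $L(1)=1$.

Next we approximate $L$ by a positive measure. The functional $\Lambda=L+C_1h^2S$ is sublinear, and it is nonnegative on nonnegative functions. If $\psi\ge\phi$, then $0\le\Lambda(\psi-\phi)\le\Lambda(\psi)+\Lambda(-\phi)$. Therefore

$$\Pi(\phi)=\inf\{\Lambda(\psi):\psi\in C_b^\infty,\ \psi\ge\phi\}$$

is finite and sublinear. The Hahn–Banach theorem gives a linear functional $\ell\le\Pi$. Since $\Pi\le\Lambda$, we have $|\ell-L|\le C_1h^2S$. Since $\Pi(\phi)\le0$ for $\phi\le0$, the functional $\ell$ is positive.

On compactly supported functions, $\ell$ is therefore integration against a positive measure $\mu_0$ of mass at most $\ell(1)$. Let $\theta$ be a smooth cutoff equal to one near the origin. Dominated convergence gives $S(\phi-\theta(\cdot/R)\phi)\to0$ as $R\to\infty$. Because $|\ell|\le2C_1S$, it follows that $\ell(\phi)=\int\phi\,d\mu_0$ for all $\phi\in C_b^\infty$.

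The mass of $\mu_0$ is $\ell(1)=1+O(h^2)$. For $h\le h_0$ we may divide by it, and we obtain a probability measure $\mu$ with

$$\Big|L(\phi)-\int\phi\,d\mu\Big|\le Ch^2S(\phi).\tag{3.6}$$

Now fix a point $w$ and put

$$\phi_w=\gamma_1(\cdot-w),\qquad\tilde\phi_w=(g_{1-\epsilon}\otimes g_{1-\epsilon'})(\cdot-w).$$

Equation (3.5) gives $L(\tilde\phi_w)=G_\rho(w)$. By (3.4) and (3.6),

$$|G_\rho(w)-\mu*\gamma_1(w)|\le C_1S(\tilde\phi_w-\phi_w)+Ch^2S(\phi_w).\tag{3.7}$$

Up to order $N$, the derivatives of $\phi_w$ are bounded by $C\gamma_{1+r}(u-w)$. So are those of $h^{-2}(\tilde\phi_w-\phi_w)$, as one sees by differentiating with respect to the variances. The derivatives of $\omega_z$ are bounded by $C\gamma_{2r}(u-z)$. Moreover,

$$\sup_u\gamma_{1+r}(u-w)\gamma_{2r}(u-z)\le C\gamma_{1+3r}(w-z).$$

By (a), the right side of (3.7) is thus at most

$$Ch^2\,P*\gamma_{1+3r}(w)=Ch^2\,G_\rho*(g_{4r+\epsilon}\otimes g_{4r})(w).$$

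Both variances lie in $[2/5,1/2]$, so the last Gaussian is at most $C\gamma_{1/2}$. This proves (2.5).

Finally, (2.2) and the Cauchy–Schwarz inequality give

$$(G_\rho*\gamma_{1/2})^2\le G_\rho\cdot\big(Q_\rho*(\gamma_{\lambda+1/2}^2/\gamma_\lambda)\big).$$

Together with (2.3) and (2.5), this yields

$$D_{\rm H}(G_\rho,\mu*\gamma_1)^2\le Ch^4\int\frac{\gamma_{\lambda+1/2}^2}{\gamma_\lambda}=Ch^4\Big(1-\frac1{4\lambda^2}\Big)^{-d}.$$

Since $\lambda\ge9/10$, the upper bound for $\mathcal C_{\rm cl}$ follows.

### 3.3 Quantum-mechanical analysis

We now require the approximating ensemble to be a mixture of Gaussian states. The following lemma treats a localized state. Put $\Phi(u)=|u|^4e^{|u|^2}$, and write $\mathbb E$ for expectation.

**Lemma.** *Let $h\le1$, and let $U$ have the density $Q_\rho$, with $\mathbb E\Phi(U-\mathbb EU)$ finite. Then*

$$D_{\rm H}(\rho,\mathcal C_{\rm G})\le C\,\mathbb E\,\Phi(U-\mathbb EU).\tag{3.8}$$

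*Proof.* After a displacement we may assume $\mathbb EU=0$. Put $K^2=\mathbb E|U|^4$. The claim is trivial if $K>1/8$, so let $K\le1/8$. All moments of $\rho$ are finite. If $A$ is its Wigner covariance, then $U$ has covariance $A+hI/2$. Hence $h\le\mathbb E|U|^2\le K$. Since the mean vanishes, the tensor $T=\mathbb EU^{\otimes3}$ also gives the third Wigner moments.

*Step 1: third moments are controlled by excess variance.* Williamson's normal form [13] provides annihilation operators $\hat a_j$, linear in $\hat z=(\hat q,\hat p)$, with $\langle\hat a_j\hat a_k\rangle=0$. Let $A_0$ be the covariance of their vacuum, and let $B=A-A_0$. For a real vector $w$, write $\hat w=w\cdot\hat z=\hat a_w+\hat a_w^\dagger$, where $\hat a_w$ is a linear combination of the $\hat a_j$. Then $[\hat a_w,\hat a_w^\dagger]=A_0(w,w)$, and

$$B(w,w)=2\langle\hat a_w^\dagger\hat a_w\rangle\ge0.\tag{3.9}$$

For unit vectors $\xi,\xi'$, let $\hat R$ be the Weyl operator of $(\xi\cdot z)(\xi'\cdot z)$. The Weyl operator of $(\xi\cdot z)(\xi'\cdot z)(w\cdot z)$ is

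$$\tfrac12(\hat R\hat w+\hat w\hat R)=\hat R\hat a_w+\hat a_w^\dagger\hat R+\tfrac12[\hat a_w,\hat R]+\tfrac12[\hat R,\hat a_w^\dagger].$$

The commutators are linear forms in $\hat z$, so their expectations vanish.

The symbol of $\hat R^2$ is $(\xi\cdot z)^2(\xi'\cdot z)^2$ plus a constant of order $h^2$. Expressing its expectation through Husimi moments gives

$$\langle\hat R^2\rangle\le\mathbb E|U|^4+Ch\,\mathbb E|U|^2+Ch^2\le CK^2 .$$

The Cauchy–Schwarz inequality and (3.9) now give

$$|T(\xi,\xi',w)|=2\big|\operatorname{Re}\langle\hat R\hat a_w\rangle\big|\le CK\sqrt{B(w,w)}.\tag{3.10}$$

*Step 2: construction of the mixture.* Take orthonormal eigenvectors $e_i$ of $B$, with eigenvalues $\beta_1\ge\dots\ge\beta_{2d}\ge0$. By (3.10), $|T_{ijk}|\le CK\sqrt{\beta_k}$ for $i\le j\le k$. The polarization identity

$$\operatorname{Sym}(e_i\otimes e_j\otimes e_k)=\frac1{24}\sum_{s,s'=\pm1}ss'\,(e_i+se_j+s'e_k)^{\otimes3}$$

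then gives

$$T=\sum_{m=1}^Jt_mv_m^{\otimes3},\qquad|t_m|\le CK\sqrt{\beta_{k(m)}} .$$

Here $J$ depends only on $d$, and $v_m$ is a unit vector in the span of $e_1,\dots,e_{k(m)}$. Put $s_m=\beta_{k(m)}/J$. Since $\beta_{k(m)}v_mv_m^{\mathsf T}\le B$, we have

$$\sum_ms_mv_mv_m^{\mathsf T}\le B,\qquad t_m^2\le CK^2s_m,\qquad s_m\le K.\tag{3.11}$$

Keep the indices with $0<|t_m|\le s_m$. By (3.11), every discarded index has $|t_m|\le CK^2$.

For a kept index, let $\zeta_m$ be the random variable of mean zero that takes as its values the two roots of $\zeta^2=(t_m/s_m)\zeta+s_m$. This equation gives

$$\mathbb E\zeta_m^2=s_m,\qquad\mathbb E\zeta_m^3=t_m,\qquad\mathbb E\zeta_m^4=\frac{t_m^2}{s_m}+s_m^2\le CK^2,\qquad|\zeta_m|\le2 .$$

Take these variables independent, and put $X=\sum\zeta_mv_m$.

By (3.11), $A-\operatorname{Cov}X\ge A_0$, so there is a Gaussian state with covariance $A-\operatorname{Cov}X$ and mean $X$. Let $\tau$ be its average over $X$. The Husimi function of $\tau$ is the law of $U'=X+Y$, where $Y$ is an independent centered Gaussian vector with covariance $\operatorname{Cov}U-\operatorname{Cov}X$.

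Thus $U$ and $U'$ have the same first and second moments, and their third moments differ by at most $CK^2$. In addition $|X|\le2J$, $\mathbb E|X|^4\le CK^2$ and $\mathbb E|Y|^2\le K\le1/8$. It follows that

$$\mathbb E\Phi(U')\le8\,\mathbb E\big[(|X|^4+|Y|^4)e^{2|X|^2+2|Y|^2}\big]\le CK^2.\tag{3.12}$$

*Step 3: from moments to distance.* We use the moment expansion familiar from the theory of Gaussian mixtures [14]. Since $\lambda\ge1/2$, Jensen's inequality gives

$$G_\rho(w)=\gamma_\lambda(w)\,\mathbb E\,e^{w\cdot U/\lambda-|U|^2/2\lambda}\ge e^{-K}\gamma_\lambda(w).$$

Also $\int dw\,\gamma_\lambda(w-u)\gamma_\lambda(w-u')/\gamma_\lambda(w)=e^{u\cdot u'/\lambda}$. Expanding this exponential and using (2.3), we obtain

$$D_{\rm H}(G_\rho,G_\tau)^2\le e^K\sum_{k\ge0}\frac{\big|\mathbb EU^{\otimes k}-\mathbb EU'^{\otimes k}\big|^2}{\lambda^kk!},$$

where tensors carry the Euclidean norm. The terms with $k\le2$ vanish, and the term with $k=3$ is at most $CK^4$. For the rest, Minkowski's inequality gives

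$$\Big(\sum_{k\ge4}\frac{|\mathbb EU^{\otimes k}|^2}{\lambda^kk!}\Big)^{1/2}\le\mathbb E\Big(\sum_{k\ge4}\frac{(2|U|^2)^k}{k!}\Big)^{1/2}\le\mathbb E\Phi(U),$$

and likewise for $U'$. With (3.12) and $K^2\le\mathbb E\Phi(U)$, this proves (3.8). ∎

We apply the lemma to the states $\rho_z$ of Section 3.1, now with

$$r=h^{2/3}\le1/64,\qquad\epsilon=h^{4/3}/4 .$$

In the notation of (c), $U-\mathbb E[U|Z]=V-\mathbb E[V|Z]$. The function $\Phi^2$ is even and convex, so Jensen's inequality gives

$$\big(\mathbb E\big[\Phi(V-\mathbb E[V|Z])\,\big|\,Z\big]\big)^2\le\mathbb E\big[\Phi(2V)^2\,\big|\,Z\big].$$

The vector $V$ is Gaussian, with variances at most $2r\le1/32$. Hence $\mathbb E\Phi(2V)^2\le Cr^4$.

The function $\rho\mapsto D_{\rm H}(\rho,\mathcal C_{\rm G})^2$ is convex, and by (2.3) it is continuous in the trace norm. Therefore

$$D_{\rm H}(\bar\rho,\mathcal C_{\rm G})^2\le\int dz\,P(z)\,D_{\rm H}(\rho_z,\mathcal C_{\rm G})^2\le Cr^4 .$$

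By (b), $D_{\rm H}(G_\rho,G_{\bar\rho})\le D_{\rm H}(\gamma_\lambda,\gamma_{\lambda+\epsilon})\le C\epsilon$. Altogether,

$$D_{\rm H}(\rho,\mathcal C_+)\le D_{\rm H}(\rho,\mathcal C_{\rm G})\le C\Big(r^2+\frac{h^2}r\Big)=2Ch^{4/3}.$$

The exponent $4/3$ balances the unmatched fourth moments against the back-action of the localization.

## 4. One-dimensional systems that attain the bounds

For each class we find a state $\rho$ and a bounded function $f$, independent of $h$, such that $\phi=f*\gamma_1$ satisfies

$$\inf_{\mu\in\mathcal C}\int\phi\,d\mu-\langle\phi\rangle_\rho\ge ch^\alpha.\tag{4.1}$$

The two terms are means of $f$ over recorded outcomes. Hence $D_{\rm TV}(\rho,\mathcal C)\ge ch^\alpha/(\sup f-\inf f)$. It suffices to treat $d=1$, because each class is preserved on taking marginals.

We shall use the following consequence of (2.1):

$$\int dp\,e^{ikp}W_\rho(q,p)=\langle q+kh/2|\rho|q-kh/2\rangle.\tag{4.2}$$

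It holds for almost every $q$ whenever $W_\rho$ is integrable, since both sides have the same Fourier transform in $q$.

### 4.1 Particle in a squeezed state

Take $f=1-\sqrt e\cos q$, so that $\phi=1-\cos q$. Every $\mu\in\mathcal C_{\rm coh}$ gives $\int\phi\,d\mu\ge1-e^{-h/4}$. A centered Gaussian state with position variance $h/4$ gives $1-e^{-h/8}$. This proves (4.1) with $\alpha=1$.

### 4.2 Particle in a cubic phase state

It is known that mixtures of Gaussian states cannot concentrate arbitrarily close to a parabola. This underlies the notion of nonlinear squeezing [15]. We need a bound of that kind for every nonnegative Wigner function.

Let $\mu\in\mathcal C_+$, and put $\chi(k)=\int e^{ik(p-q^2)}d\mu$. We have

$$e^{ik(\hat p-\hat q^2)}=e^{i\hat q^3/3h}e^{ik\hat p}e^{-i\hat q^3/3h},$$

$$(q+kh/2)^3-(q-kh/2)^3=3q^2kh+k^3h^3/4 .$$

By (4.2), the observable $\hat p-\hat q^2$ therefore has the characteristic function $e^{-ik^3h^2/12}\chi(k)$ in the corresponding state. So this function and $\chi$ are both characteristic functions of probability distributions.

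A random variable $Z$ of modulus one and mean $m$ satisfies $|\mathbb EZ^2-m^2|=|\mathbb E(Z-m)^2|\le1-|m|^2$. Apply this to both distributions, with $k=(2\pi/h^2)^{1/3}$. The result is

$$|\chi(2k)-\chi(k)^2|\le1-|\chi(k)|^2,\qquad|\chi(2k)+\chi(k)^2|\le1-|\chi(k)|^2 .$$

Adding the two inequalities gives $|\chi(k)|^2\le1/2$. For small $h$ we have $k\ge2$, and then $1-\cos ky\le\frac12k^2\min(1,y^2)$. Consequently

$$\int\min\{1,(p-q^2)^2\}\,d\mu\ge\frac{2-\sqrt2}{k^2}=ch^{4/3}.\tag{4.3}$$

With $z=(q,p)$, take

$$\phi=(p-q^2)^2e^{-|z|^2/4}+\big(1-e^{-|z|^2/12}\big)^3 .$$

The function $\phi-1$ is a sum of polynomials times Gaussians of variance at least $2$. Hence $\phi=f*\gamma_1$ with $f$ bounded. Considering $|z|\le1$ and $|z|\ge1$ separately, we see that $\phi\ge c\min\{1,(p-q^2)^2\}$. By (4.3), $\int\phi\,d\mu\ge ch^{4/3}$ throughout $\mathcal C_+$.

Now take the state $\Psi(q)=g_v(q)^{1/2}e^{iq^3/3h}$ with $v=h^{1/2}$. Equation (4.2) gives

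$$\int dp\,e^{ikp}W_\Psi(q,p)=g_v(q)\,e^{ikq^2}\exp\Big(-\frac{k^2h^2}{8v}+\frac{ik^3h^2}{12}\Big).$$

The last factor differs from one by at most $h^{3/2}(k^2+|k|^3)$. Since $\phi-1$ is a Schwartz function, Fourier inversion in $p$ yields

$$\langle\phi\rangle_\Psi=\int dq\,g_v(q)\,\phi(q,q^2)+O(h^{3/2}).$$

We have $\phi(q,q^2)\le Cq^6$, so the integral is $O(v^3)=O(h^{3/2})$. For small $h$ this proves (4.1) with $\alpha=4/3$ for $\mathcal C_+$, and hence for $\mathcal C_{\rm G}$.

### 4.3 Particle in a rippled well

Bednorz and Belzig [16] showed that fourth moments are the lowest that can contradict a classical phase-space distribution. We use a bounded version of the moment $q^2p^2$:

$$f=(1-e\cos\sqrt2q)(1-e\cos\sqrt2p),\qquad\phi=(1-\cos\sqrt2q)(1-\cos\sqrt2p)\ge0 .$$

The range of $f$ has length $2e(1+e)$. Take

$$\Psi=\mathcal N^{-1/2}g_v^{1/2}u,\qquad u(q)=1+\tfrac14\cos\sqrt2q ,$$

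where $\mathcal N$ normalizes the state. This positive wave function is the ground state of a potential proportional to $\Psi''/\Psi$, which is a harmonic well with ripples.

Put $u_\pm=u(q\pm h/\sqrt2)$. By (4.2),

$$\mathcal N\langle\phi\rangle_\Psi=\int dq\,g_v\,(1-\cos\sqrt2q)\big(u^2-e^{-h^2/4v}u_+u_-\big).$$

Direct expansion gives

$$u^2-u_+u_-=(1-\cos h)\Big[\tfrac12\cos\sqrt2q+\tfrac1{16}(1+\cos h)\Big].$$

Since $0<u_+u_-\le25/16$, it follows that

$$\mathcal N\langle\phi\rangle_\Psi\le(1-\cos h)\int dq\,g_v\,(1-\cos\sqrt2q)\big(\tfrac12\cos\sqrt2q+\tfrac18\big)+\frac{h^2}v .$$

As $v\to\infty$, the integral tends to $-1/8$ and $\mathcal N$ tends to $33/32$. Also $1-\cos h\ge0.35h^2$ for $h\le2$. A sufficiently large fixed $v$ therefore gives $\langle\phi\rangle_\Psi\le-h^2/24$ for all $0<h\le2$. Every classical ensemble gives a nonnegative value, so

$$D_{\rm TV}(\Psi,\mathcal C_{\rm cl})\ge\frac{h^2}{48e(1+e)}>\frac{h^2}{500}.$$

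This completes the proof of the theorem.

## 5. Consequences for measurements

### 5.1 Number of measurements

A test on $n$ independent outcomes *separates* $\rho$ from $\mathcal C$ with error $\delta$ if it accepts $G_\rho$, and rejects each $\mu*\gamma_1$ with $\mu\in\mathcal C$, with probability at least $1-\delta$.

**Corollary.** *Let $h\le h_0$ and $0<\delta\le1/8$. The least $n$ for which some state can be separated from $\mathcal C$ with error $\delta$ lies between $ch^{-2\alpha}\ln(1/\delta)$ and $Ch^{-2\alpha}\ln(1/\delta)$.*

*Proof.* For the upper bound, take the state and the function $f$ in (4.1). Compare the sample mean of $f$ with the midpoint of the gap. By Hoeffding's inequality, the error is at most $\exp(-cnh^{2\alpha})$.

For the lower bound, consider two densities at Hellinger distance $D\le1$. The two error probabilities of any test sum to at least

$$\int\min(F^{\otimes n},F'^{\otimes n})\ge\tfrac12(1-D^2/2)^{2n}\ge\tfrac12e^{-2nD^2}.$$

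For every state, the theorem supplies a member of $\mathcal C$ with $D\le Ch^\alpha$. Thus $n\ge ch^{-2\alpha}\ln(1/4\delta)$, and $\ln(1/4\delta)\ge\frac13\ln(1/\delta)$. ∎

Heterodyne detection with efficiency $\eta$ records $G_\rho$ with $h=2\eta/(2-\eta)$ [17]. At low efficiency, the best possible state therefore needs a number of runs of order

- $\eta^{-2}$ to exclude mixtures of coherent states;
- $\eta^{-8/3}$ to certify quantum non-Gaussianity or Wigner negativity;
- $\eta^{-4}$ to exclude all classical ensembles.

### 5.2 Positive distributions linear in the state

The ensembles of Section 3 are not obtained from $\rho$ by a linear rule. This is unavoidable.

**Proposition.** *If an assignment $\rho\mapsto\mu_\rho\in\mathcal C_{\rm cl}$ preserves mixtures, then*

$$\Delta:=\sup_\rho D_{\rm TV}(G_\rho,\mu_\rho*\gamma_1)\ge\frac{\sin(h/2)}{16\sqrt e}.$$

*Proof.* We use a standard joint-measurement argument, of the type in [18]. The assignment is given by a positive operator-valued measure [19]. By Naimark's theorem,

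$$\int e^{ik\cdot z}d\mu_\rho=\operatorname{Tr}\rho A_k,\qquad A_k=V^\dagger U_kV,$$

where $V$ is an isometry and the $U_k$ form a commutative unitary group.

For $|k|=1$, comparison of Fourier transforms gives $|\operatorname{Tr}\rho(A_k-e^{ik\cdot\hat z})|\le2\sqrt e\,\Delta$ for every $\rho$. In operator norm, therefore, $\|A_k-e^{ik\cdot\hat z}\|\le\kappa:=4\sqrt e\,\Delta$. With $E=1-VV^\dagger$, it follows that

$$\|EU_kV\|^2=\|1-A_k^\dagger A_k\|\le2\kappa .$$

Since $A_{k+l}-A_kA_l=V^\dagger U_kEU_lV$, we obtain $\|[A_k,A_l]\|\le4\kappa$ for unit vectors $k,l$. Choosing them along $q_1$ and $p_1$ gives

$$2\sin(h/2)=\|[e^{i\hat q_1},e^{i\hat p_1}]\|\le8\kappa .\qquad∎$$

### 5.3 Time-frequency distributions

The Wigner function of a signal of unit energy has the form (2.1) with $\hbar=1$. The theorem thus applies, with $h=1/\sigma_t\sigma_\omega$, to any finite-energy signal, including the high-harmonic dipole acceleration considered in [5].

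Up to $O(h^2)$, the smoothed time-frequency distribution is that of an ensemble of emission events, each with a sharp time and frequency. Up to $O(h^{4/3})$, it is that of an incoherent mixture of linearly chirped Gaussian pulses.

## 6. Discussion

We have compared the smoothed Wigner distribution with reference distributions seen through the same apparatus. Chun and Lee [5] regarded the islands, curved contours and penetration into forbidden regions that survive smoothing as quantum features. By (2.5), a suitable classical ensemble reproduces the whole recorded distribution, with an error of at most $Ch^2$ at every point. For example, if an island rises more than $2Ch^2$ above a closed contour around it, then the recorded classical distribution also has a maximum inside that contour. Section 4.3 shows that a remainder of order $h^2$ can indeed be present, even in a stationary state.

The results have limits. We have not evaluated the constants in the upper bounds or their dependence on $d$, so we make no numerical claim at the moderate errors used in [5]. States must be normalizable, which for the potential step means using wave packets. The classical ensemble is obtained nonconstructively, and it need not be stationary when the state is. By Section 4.2, it cannot in general be the Wigner function of any state. The corollary concerns independent runs of one fixed apparatus.

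In conclusion, the largest observable departure from mixtures of coherent states, from states with a nonnegative Wigner function, and from classical ensembles decays exactly as the power $1$, $4/3$ and $2$, respectively, of $\hbar/\sigma_q\sigma_p$.
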